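# Rigorous bounds on the critical temperature of the short-range Ising spin glass with arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\pm J$ Ising spin glass with spin $S$ on $\mathbb Z^d$, whose critical temperature was estimated by Walasek, Lukierska-Walasek and Wodawski in the Bethe-Peierls approximation. We prove, without approximation, that spin glass correlations decay exponentially under an explicit condition valid in every dimension. For large $d$ we prove the same at all $T\ge(1+\eta)\tau_*(S)JS^2\sqrt{2d}$, where $\eta>0$ is arbitrary and $\tau_*(S)$ solves a single-spin equation. This constant exceeds the large-$d$ Bethe-Peierls value by 11% for $S=1$ and by 16% for $S\to\infty$. In the same range the linear susceptibility tends to its mean-field value as $d\to\infty$.

## I. INTRODUCTION

How much of mean-field spin glass theory survives on a lattice is a long-standing question. For spins with more than two values, the infinite-range model goes back to Ghatak and Sherrington [1], and its free energy is known rigorously [2]. For short-range couplings, Walasek, Lukierska-Walasek and Wodawski [3] extended the replica Bethe-Peierls approximation of Serva and Paladin [4] to arbitrary $S$. They obtained equations for the critical temperature and the paramagnetic susceptibility. The error of this approximation is not controlled.

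Rigorous work has mostly concerned spins of fixed length. Fröhlich and Zegarlinski [5] proved mean-square decay of correlations at sufficiently high temperature. For spins $\pm1$ and couplings $\pm J$, Pei [6] developed their cavity inequality and bounded the spin glass susceptibility up to $\beta J\sqrt{2d}\approx0.741$. For spins $\pm1$ and Gaussian couplings, a Poincaré inequality in the couplings of one site reaches the mean-field threshold [7]. The large-$d$ free energy and local overlaps of the Gaussian model are studied in Refs. [8,9]. These two papers use the fact that Gaussian disorder remains log-concave when conditioned on a Gibbs sample, an idea that we borrow.

For $S\ge1$ there is a further difficulty. The lengths $|S_x|$ fluctuate, their law depends on the disorder, and they set the strength of the bonds. A bound near the mean-field temperature must exploit their typical values. It must also cope with rare regions of long spins, which are locally below their ordering temperature. We know of no earlier bound that does this.

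Our approach is to condition on the lengths. We prove an inequality of Simon type [10] for the remaining signs, bound the lengths by a self-consistent single-spin law, and cross the rare regions by removing their sites one at a time.

Section II derives the inequalities. Section III gives the bounds on the critical temperature and the limit of the susceptibility. Section IV describes what remains open.

## II. CLUSTER INEQUALITIES FOR SPIN GLASSES

### A. The model

The Hamiltonian is
$$H=-J\sum_{\langle xy\rangle}\varepsilon_{xy}S_xS_y ,\qquad S_x\in\{-S,\dots,S\},$$
where the $\varepsilon_{xy}=\pm1$ are independent fair signs. Their average is written $[\cdots]_{\rm av}$. Put
$$s_x=S_x/S,\qquad z=2d,\qquad K=JS^2/T,\qquad b=K\sqrt z ,$$
and let $\rho$ be the uniform law on the $2S+1$ values of $s_x$.

Let $\Lambda=\{|x|\le R\}$, where $|x|$ is the graph distance to the origin and $R\ge1$. The boundary spins, at $|x|=R+1$, carry an arbitrary weight $\mu\ge0$ that does not depend on the bonds touching $\Lambda$. Thus
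$$Z(\varepsilon)=\sum_s\mu(s_\partial)\prod_{x\in\Lambda}\rho(s_x)\,\exp\Big(K\sum\varepsilon_{xy}s_xs_y\Big),$$
where the sum in the exponent runs over those bonds. After conditioning on the other couplings, this covers any larger system with free, periodic or fixed boundary conditions.

We call a temperature *paramagnetic* if there are $C,\alpha>0$ such that
$$[\langle s_0f\rangle^2]_{\rm av}\le Ce^{-\alpha R}\tag{1}$$
for all $R$, all $\mu$, and all nonrandom functions $|f|\le1$ of the boundary spins. Then the Edwards-Anderson order parameter vanishes, $[\langle S_0S_x\rangle^2]_{\rm av}$ decays exponentially, and the spin glass susceptibility is finite. Let $T_c$ be the supremum of the temperatures that are not paramagnetic.

Write $E_x$ for the average over the $z$ signs at $x\in\Lambda$, and $Z^x$ for the partition function with $x$ removed. Since $\rho$ is even, $Z$ is unchanged when all these signs are reversed, and
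$$Z^x\le Z,\qquad E_xZ\le Z^x\cosh^zK. \tag{2}$$

For $c\ge0$ let $\rho_c(u)\propto\rho(u)e^{cu^2}$, and let $m_q(c)$ be its $q$-th moment. The derivatives $m_2'$ and $m_4'$ are covariances of increasing functions of $|u|$ with values in $[0,1]$, so they lie in $[0,1/4]$. For $b^2\le5$ the map $a\mapsto m_2(b^2a/2)$ is therefore a contraction with constant $5/8$. Its fixed point $p(b)$ is continuous and nondecreasing in $b$. Set
$$h(b)=b^2m_4\big(b^2p(b)/2\big).$$
Since $m_4(0)=(S+1)(3S^2+3S-1)/15S^3>1/5$, there is a unique $b_*<\sqrt5$ with $h(b_*)=1$. Equivalently, $\tau_*=1/b_*$ is given by
$$\tau_*^2=m_4(c),\qquad 2c\,m_4(c)=m_2(c). \tag{3}$$

For comparison, the equations of Ref. [3] reduce for $d\to\infty$ to those of the infinite-range model. They give $T_c\simeq\tau_{\rm MF}JS^2\sqrt{2d}$, where
$$\tau_{\rm MF}=m_2(c),\qquad 2c\,m_2(c)=1. \tag{4}$$

### B. Removing one spin

We first adapt the cavity argument of Refs. [5,6] to arbitrary $S$. Define
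$$\gamma_n=\sum_{u,u'}\rho(u)\rho(u')\,uu'\cosh^n\!\big(K(u+u')\big).$$

**Lemma 1.** $[\langle s_0f\rangle^2]_{\rm av}\le\gamma_z\gamma_{z-1}^{R-1}$.

*Proof.* Let $D\subset\Lambda$ be a set of removed sites, and let $A\subset\Lambda\setminus D$ have odd size. Consider nonrandom observables $F$ with $|F|\le\prod_{y\in A}|s_y|$ that are odd in each spin of $A$ and even in each other spin of $\Lambda\setminus D$. Let $q(D,A)\le1$ be the supremum of $[\langle F\rangle_D^2]_{\rm av}$ over them.

Take $x\in A$ with $|x|<R$ and with $n$ neighbours outside $D$. Sum over $s_x=u$, writing each bond factor as $\cosh(Kus_j)+\varepsilon_{xj}\sinh(Kus_j)$. By (2),
$$|\langle F\rangle_D|\le\Big|\sum_{|B|\text{ odd}}w_B\,\langle F_B\rangle_{D\cup x}\prod_{j\in B}\varepsilon_{xj}\Big|,$$
$$w_B=\sum_u\rho(u)|u|\sinh^{|B|}(K|u|)\cosh^{n-|B|}(Ku).$$
Here $B$ runs over subsets of those neighbours. Since $|\sinh(Kus)|\le|s|\sinh(K|u|)$, the observable $F_B$ belongs to the class of $(A\setminus x)\triangle B$.

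The terms are orthogonal under $E_x$, and $\sum_Bw_B^2=\gamma_n$, which increases with $n$. Hence
$$q(D,A)\le\gamma_n\max_Bq\big(D\cup x,(A\setminus x)\triangle B\big).$$
Iterate this $R$ times from $(\emptyset,\{0\})$. The set $A$ stays odd and so nonempty. After the first step each of its sites has a removed neighbour, so $n\le z-1$. ∎

### C. A variance inequality for the signs of one cluster

From now on $zK^2\le5$, and $d$ is large enough that $K$ is below a small absolute constant. Constants in $O(\cdot)$ are absolute. For $\varepsilon\in\{\pm1\}^z$, let $\varepsilon^j$ be $\varepsilon$ with its $j$-th sign reversed, and put $\nabla_j\phi=\phi(\varepsilon^j)-\phi(\varepsilon)$.

**Lemma 2.** Let $\Phi(\varepsilon)=\int e^{K\varepsilon\cdot y}\xi(dy)$, where $\xi$ is a finite positive measure on $[-2,2]^z$. Let $\nu\propto1/\Phi$ be a probability on $\{\pm1\}^z$. Then for every $\phi$,
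$${\rm Var}_\nu\,\phi\le(1+O(K))\,\tfrac14\sum_j\nu\big((\nabla_j\phi)^2\big).$$

*Proof.* We use the discrete Bochner method [11]. The rates $c_j=(\nu(\varepsilon^j)/\nu(\varepsilon))^{1/2}=1+O(K)$ define a generator $\mathcal L=\sum_jc_j\nabla_j$. It is reversible for $\nu$, and
$$\nu(-\phi\mathcal L\phi)=\tfrac12\sum_j\nu\big(c_j(\nabla_j\phi)^2\big).$$

For $j\ne l$, let $w_{jl}(\varepsilon)$ be the geometric mean of $\nu$ over the four points obtained from $\varepsilon$ by reversing any of the signs $j,l$. This weight is invariant under both reversals, so
$$\sum_\varepsilon w_{jl}\nabla_j\phi\nabla_l\phi=\tfrac14\sum_\varepsilon w_{jl}(\nabla_j\nabla_l\phi)^2\ge0 .$$
Moreover $w_{jl}=\nu c_jc_l\exp(-\tfrac14\nabla_j\nabla_l\ln\Phi)$.

Let $\Gamma(\varepsilon)$ be the covariance matrix of $y$ under the probability proportional to $e^{K\varepsilon\cdot y}\xi(dy)$. The third cumulants of $y$ are bounded, so
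$$\nabla_j\nabla_l\ln\Phi=4K^2\varepsilon_j\varepsilon_l\Gamma_{jl}+O(K^3).$$
Therefore
$$\nu\big((\mathcal L\phi)^2\big)\ge\sum_j\nu\big(c_j^2(\nabla_j\phi)^2\big)+\sum_{j\ne l}\nu\Big(c_jc_l\big(K^2\varepsilon_j\varepsilon_l\Gamma_{jl}+O(K^3)\big)\nabla_j\phi\nabla_l\phi\Big).$$
Since $\Gamma$ is positive semidefinite and $\Gamma_{jj}\le4$, the second sum is at least $-(4K^2+O(zK^3))$ times the first. This factor is $O(K)$, and so
$$\nu\big((\mathcal L\phi)^2\big)\ge2(1-O(K))\,\nu(-\phi\mathcal L\phi).$$
Applied to eigenfunctions, this shows that the spectral gap is at least $2(1-O(K))$. The claim follows. ∎

### D. Correlations at fixed spin lengths

Write $s_x=r_x\sigma_x$ with $r_x=|s_x|$, where $\sigma_x$ is an auxiliary fair sign if $r_x=0$. Let $\omega$ consist of the lengths in $\Lambda$ and the boundary spins. Let $P$ be the joint law of the disorder and one Gibbs sample.

Fix $\omega$. For $D\subset\Lambda$, let $Y_D$ be the uniform average over $\sigma$ of the Boltzmann factor with the bonds touching $D$ omitted. For $A\subset\Lambda\setminus D$, let $N_D(A)$ be the same average with $\prod_{x\in A}\sigma_x$ inserted. Define
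$$Q_D(A)=\Big[\frac{N_D(A)^2}{Y_DZ}\Big]_{\rm av}\Big/\Big[\frac{Y_\emptyset}{Z}\Big]_{\rm av}.$$
Because $\cosh\ge1$, we have $Y_{D\cup x}\le Y_D$. Hence $0\le Q_D(A)\le1$.

Given $\omega$, the disorder has density proportional to $Y_\emptyset/Z$. Jensen's inequality therefore gives
$$[\langle s_0f\rangle^2]_{\rm av}\le E_P\,Q_\emptyset(\{0\}). \tag{5}$$

**Lemma 3.** There is an absolute constant $C_1$ such that, for $x\in A$ with $|x|<R$,
$$Q_D(A)\le(1+C_1K)K^2\sum_{j\sim x,\ j\notin D}r_x^2r_j^2\,Q_D(A\triangle\{x,j\}), \tag{6}$$
$$Q_D(A)\le\cosh^{3z}\!K\sum_{|B|\text{ odd}}K^{2|B|}\,Q_{D\cup x}\big((A\setminus x)\triangle B\big). \tag{7}$$
In (7), $B$ runs over sets of neighbours of $x$ outside $D$.

*Proof.* Fix all signs except those at $x$, and put $K_j=Kr_xr_j$.

The product $\Phi=Y_DZ$ has the form required in Lemma 2. It is even under reversal of all the signs at $x$, while $N_D(A)$ is odd. Thus $N_D(A)$ has mean zero under $\nu\propto1/\Phi$.

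Its difference $\nabla_j$ vanishes for $j\in D$. For $j\notin D$,
$$\tfrac12\nabla_jN_D(A)=\sinh^2\!K_j\;N_D(A)-\tfrac12\varepsilon_{xj}\sinh(2K_j)\,N_D(A\triangle\{x,j\}).$$
Apply Lemma 2, use $(u+v)^2\le(1+K^{-1})u^2+(1+K)v^2$, and average over the other signs. The first terms contribute $O(zK^3)Q_D(A)=O(K)Q_D(A)$, which we move to the left side. This proves (6).

For (7), the bounds (2) and Jensen's inequality give
$$\frac1Z\le\frac1{Z^x}\le\cosh^z\!K\;E_x\frac1Z .$$
Also $1/Y_D\le1/Y_{D\cup x}$. Both upper bounds are independent of the signs at $x$. Expanding the bonds at $x$ and using orthogonality gives
$$E_xN_D(A)^2\le\cosh^{2z}\!K\sum_{|B|\text{ odd}}(\tanh K)^{2|B|}N_{D\cup x}\big((A\setminus x)\triangle B\big)^2 .$$
The right side is also independent of those signs, so (7) follows on averaging. ∎

### E. The distribution of the lengths

Let $a_x=z^{-1}\sum_{j\sim x}s_j^2$. Increasing $C_1$ if necessary, we have the following.

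**Lemma 4.** Suppose $(1+C_1K)zK^2\le\bar b^2$ and $x\in\Lambda$. Under $P$, conditionally on all the other spins, $r_x$ is stochastically smaller than $|u|$ under $\rho_c$ with $c=\bar b^2a_x/2$.

*Proof.* Condition also on the signs away from $x$. The law of $s_x=u$ is then proportional to $\rho(u)L(u)$, where
$$L(u)=E_x\Big(Z^{-1}\exp\Big(uK\sum_j\varepsilon_{xj}s_j\Big)\Big). \tag{8}$$
This function is even. Its logarithm has second derivative $K^2{\rm Var}_\nu(\sum_j\varepsilon_{xj}s_j)$, where $\nu\propto1/\Phi$ and $\Phi=Z\exp(-uK\sum_j\varepsilon_{xj}s_j)$.

For $|u|\le1$, Lemma 2 bounds this derivative by $\bar b^2a_x=2c$. So $L(u)e^{-cu^2}$ is even and log-concave on $[-1,1]$, hence nonincreasing in $|u|$. A nonincreasing likelihood ratio implies the stochastic order, and averaging over the other signs preserves it. ∎

To measure how often a path can meet a set $I\subset\mathbb Z^d$, put
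$$M_n(I)=\max\{|V\cap I|:\ V\text{ connected},\ 0\in V,\ |V|\le n\}.$$

**Lemma 5.** Let $X_j$, $j\in\mathbb Z^d$, be independent and centred, with $|X_j|\le1$. Let $I=\{x:\sum_{j\sim x}X_j>\theta z\}$. For $\theta,\kappa\in(0,1)$ and $d\ge d_0(\theta,\kappa)$, the probability that $M_n(I)>\kappa n$ is at most $Ce^{-\alpha n}$, where $C,\alpha>0$ depend only on $d$ and $\kappa$.

*Proof.* Put $g=\lceil\sqrt z\rceil$ and $\ell=\lceil4g/\kappa\rceil$. A *group* is a set of $g$ sites lying on one walk of $\ell$ steps.

Two sites have at most two common neighbours. So each member of a group shares at most $2g\le\theta z/2$ neighbours with the other members. If the group lies in $I$, the sum of $X_j$ over the unshared neighbours of its members exceeds $g\theta z/2$. By Hoeffding's inequality this has probability at most $e^{-g\theta^2z/8}$.

Suppose $M_n(I)>\kappa n$, with $n$ large. The maximizing set is covered by a walk of $2n$ steps from the origin. Cut it into at most $2n/\ell+1$ pieces of $\ell$ steps, extending the last piece if necessary.

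Repeatedly select $g$ sites of $I$ on a single piece, and discard all sites within distance two of them. Each selection discards at most $gz^2$ sites. A selection is possible while more than $g(2n/\ell+1)$ sites of $I$ remain on the walk, and this number is at most $\kappa n/2+g$. We thus obtain $k=\lfloor\kappa n/4gz^2\rfloor$ groups in $I$. Their neighbourhoods are disjoint, so for any fixed such family the $k$ events are independent.

To count the families, order the groups along the walk. The successive displacements of the starting points of their pieces form a vector in $\mathbb Z^{dk}$ of $\ell^1$ norm at most $2n$. The number of such vectors is at most
$$2^{dk}\binom{2n+dk}{dk}\le\big(2e(1+2n/dk)\big)^{dk}.$$
Each starting point allows at most $z^\ell2^{\ell+1}$ groups. Since $n/k\le8gz^2/\kappa$, there are at most $\exp(C_\kappa kz\ln z)$ families. The total probability is at most
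$$\exp\big(k\,(C_\kappa z\ln z-\theta^2z^{3/2}/8)\big)\le e^{-k}$$
for large $d$. ∎

Now fix $\bar b<b_*$ and $\delta>0$ with $h(\bar b)\le1-3\delta$, and assume the hypothesis of Lemma 4. Call a site $x$ with $|x|<R$ *bad* if
$$\frac{\bar b^2}{z}\sum_{j\sim x}r_j^4>1-2\delta ,$$
and *good* otherwise. Let $\mathcal B$ be the set of bad sites.

**Lemma 6.** There is $N=N(\delta)$ with the following property. For $\kappa>0$, $d\ge d_0(\delta,\kappa)$ and $n=\lfloor R/2^{N+2}\rfloor$,
$$P\big(M_n(\mathcal B)>\kappa n\big)\le Ce^{-\alpha n},$$
where $C,\alpha>0$ depend only on $d,\delta,\kappa$.

*Proof.* For $\theta>0$ define
$$p_0=1,\qquad c_t=\bar b^2p_{t-1}/2,\qquad p_t=m_2(c_t)+2\theta .$$
By contraction,
$$|p_t-p(\bar b)|\le(5/8)^t+16\theta/3. \tag{9}$$
Choose $N$ and $\theta$, depending only on $\delta$, so that $\bar b^2(m_4(c_t)+2\theta)\le1-2\delta$ for $t=N,N+1$.

We use a heat-bath coupling in the manner of Holley [12]. Start from spins with law $P$ and perform $N+1$ sweeps. Sweep $t$ resamples, one after another, the spins of $\Lambda$ with $|x|\equiv t\pmod 2$ from their conditional laws under $P$. This preserves the law of the spins.

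Generate each new length as the quantile of an independent uniform variable $U_x^t$. By Lemma 4 it is at most $G(U_x^t,\bar b^2a_x/2)$. Here $G(\cdot,c)$ is the quantile function of $|u|$ under $\rho_c$, and it is nondecreasing in $c$.

Among the sites $|x|<R$ whose neighbours are resampled in sweep $t$, define two sets.

- $x\in H_t$ if, after that sweep, the average of $r_j^q$ over its neighbours exceeds $m_q(c_t)+2\theta$ for $q=2$ or $4$. Put $H_0=\emptyset$.
- $x\in I_t$ if the average of $G(U_j^t,c_t)^q$ over its neighbours exceeds $m_q(c_t)+\theta$ for $q=2$ or $4$.

For the final configuration, $\mathcal B\subset H_N\cup H_{N+1}$. Each $I_t$ is contained in the union of two sets of the kind treated in Lemma 5.

A site $j\notin H_{t-1}$ with $|j|<R$ that is resampled in sweep $t$ has $a_j\le p_{t-1}$. Its new length is therefore at most $G(U_j^t,c_t)$. Consequently, for $|x|<R-1$,
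$$x\in H_t\setminus I_t\ \Longrightarrow\ x\text{ has at least }\theta z\text{ neighbours in }H_{t-1}. \tag{10}$$

If a connected set contains $i$ sites of $H_t\setminus I_t$, double counting shows that they have at least $\theta i$ distinct neighbours in $H_{t-1}$. Adjoining $\lceil\theta i\rceil$ of these neighbours gives
$$M_n(H_t)\le M_n(I_t)+\theta^{-1}M_{2n}(H_{t-1}).$$
Our choice of $n$ keeps all sets away from the boundary when this is iterated. Hence
$$M_n(\mathcal B)\le\sum_{t=N}^{N+1}\ \sum_{i=0}^{t-1}\theta^{-i}M_{2^in}(I_{t-i}).$$
Apply Lemma 5 to each term, with $\kappa$ replaced by $\kappa(\theta/2)^N/(4N+4)$. ∎

## III. RESULTS

Lemma 1 gives a bound in every dimension.

**Theorem 1.** For all $d$ and $S$, every temperature with $\gamma_{2d-1}<1$ is paramagnetic. In particular $T_c\le1.35\,JS^2\sqrt{2d-1}$.

The last statement follows from $\gamma_n\le\frac12(\cosh^n2K-1)\le\frac12(e^{2nK^2}-1)$. For $S=1/2$ the condition is $\cosh^{2d-1}2K<3$, which recovers Pei's constant $0.741$. For $S=1$ it is $\cosh^{2d-1}2K<11/2$.

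Our main result is stronger in high dimension.

**Theorem 2.** For every $\eta>0$ there is $d_0(\eta)$, independent of $S$, such that for $d\ge d_0(\eta)$ every temperature
$$T\ge(1+\eta)\,\tau_*(S)\,JS^2\sqrt{2d}$$
is paramagnetic, with $\tau_*$ given by (3). In particular,
$$\limsup_{d\to\infty}\frac{T_c}{JS^2\sqrt{2d}}\le\tau_*(S).$$

*Proof.* Put $\bar b=b_*/(1+\eta/2)$ and $1-3\delta=(1+\eta/2)^{-2}$. Since $h(b)/b^2$ is nondecreasing, $h(\bar b)\le1-3\delta$. For $d\ge d_0(\eta)$ we also have $(1+C_1K)zK^2\le\bar b^2$.

Fix $\omega$ and introduce the weights
$$\lambda=5/\delta,\qquad\psi_x=1+\lambda r_x^2,\qquad\widetilde Q_D(A)=Q_D(A)\Big/\prod_{x\in A}\psi_x .$$
Note that $\widetilde Q\le1$. At a good site $x$,
$$\frac{\bar b^2}{z}\sum_{j\sim x}r_x^2r_j^2\psi_j\le r_x^2\big(5+\lambda(1-2\delta)\big)\le(1-\delta)\psi_x. \tag{11}$$
Since $\psi_j\ge1$, replacing $A$ by $A\triangle\{x,j\}$ multiplies $\prod_A\psi$ by at most $\psi_j/\psi_x$, whether or not $j\in A$. So for good $x\in A$, inequality (6) gives
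$$\widetilde Q_D(A)\le(1-\delta)\max_j\widetilde Q_D(A\triangle\{x,j\}). \tag{12}$$
For bad $x\in A$, inequality (7) gives
$$\widetilde Q_D(A)\le C_2\max_B\widetilde Q_{D\cup x}\big((A\setminus x)\triangle B\big). \tag{13}$$
Here $C_2=\exp(15/2+5(1+\lambda))$, which bounds $\cosh^{3z}\!K\,(1+(1+\lambda)K^2)^z$.

Start from $D=\emptyset$, $A=\{0\}$ and make $n$ steps, with $n$ as in Lemma 6. At each step pick any $x\in A$, apply (12) or (13) according to its type, and pass to a maximizing term. If there is no term, the quantity being bounded is zero and we are done.

The size of $A$ stays odd, so a site can always be picked. Every picked site is the origin or a neighbour of an earlier one. The picked sites therefore form a connected set of size at most $n$. A bad site is picked at most once, because it is then removed. Thus (13) is used at most $M_n(\mathcal B)$ times, and
$$Q_\emptyset(\{0\})\le(1+\lambda)(1-\delta)^n\Big(\frac{C_2}{1-\delta}\Big)^{M_n(\mathcal B)}.$$

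Choose $\kappa=\kappa(\delta)$ so that $(C_2/(1-\delta))^\kappa\le(1-\delta)^{-1/2}$. When $M_n(\mathcal B)>\kappa n$, use $Q\le1$ instead. By (5) and Lemma 6,
$$[\langle s_0f\rangle^2]_{\rm av}\le(1+\lambda)(1-\delta)^{n/2}+Ce^{-\alpha n}.$$
Since $n=\lfloor R/2^{N+2}\rfloor$, this is (1). ∎

For $S=1$, Eq. (3) has the solution $c=1/2$, so $\tau_*^2=2\sqrt e/(1+2\sqrt e)$. The table lists the rounded solutions of (3) and (4).

| $S$ | 1/2 | 1 | 3/2 | 2 | 3 | $\infty$ |
|---|---|---|---|---|---|---|
| $\tau_*$ (rigorous bound) | 1 | 0.876 | 0.788 | 0.732 | 0.668 | 0.514 |
| $\tau_{\rm MF}$ (large-$d$ limit of Ref. [3]) | 1 | 0.790 | 0.693 | 0.638 | 0.578 | 0.442 |
| ratio | 1 | 1.11 | 1.14 | 1.15 | 1.15 | 1.16 |

By comparison, the cavity bound of Theorem 1 gives, for large $d$, the constants $1.35$ for $S=1/2$ and $1.08$ for $S=1$.

We turn to the linear susceptibility. On a torus of side $L$ in zero field, gauge symmetry gives $\chi=[\langle S_0^2\rangle]_{\rm av}/T$.

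**Theorem 3.** Fix $S$ and $0<b<b_*$, and let $T=JS^2\sqrt{2d}/b$. Then
$$\lim_{d\to\infty}\ \limsup_{L\to\infty}\ \big|T\chi/S^2-p(b)\big|=0 .$$

*Proof.* Take $\bar b\in(b,b_*)$, $\delta$ as before, and $R$ large. By (10) and the inequalities of Hoeffding and Markov, for $x$ far from the boundary,
$$P(x\in H_t)\le2e^{-\theta^2z/2}+\theta^{-1}\max_{j\sim x}P(j\in H_{t-1}).$$
For fixed $t$ and $\theta$ this probability is exponentially small in $d$. In (9) we may take $t$ large, $\theta$ small and $\bar b$ close to $b$. It follows that
$$E_P\,(a_0-p(b))_+\to0. \tag{14}$$
Also, for fixed $t$, the probability of a bad site within distance $t$ of the origin tends to zero.

Fix a neighbour $j$ of the origin, and put $v(y)=Q_\emptyset(\{y,j\})/\psi_y$ for $y\ne j$. At a good site $y$, (6) and (11) give
$$v(y)\le(1-\delta)\max_{y'\sim y,\ y'\ne j}v(y')+5/z .$$
Hence $v(0)\le(1-\delta)^t+5/\delta z$ if there is no bad site within distance $t$. Arguing as for (5), we get $[\langle s_0s_j\rangle^2]_{\rm av}\to0$.

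Let $W=Z^0/Z\in(0,1]$. Reversing the sign $\varepsilon_{0j}$ changes $W$ by at most
$$\big|\ln\langle e^{-2K\varepsilon_{0j}s_0s_j}\rangle\big|\le2K|\langle s_0s_j\rangle|+O(K^2).$$
The Poincaré inequality for fair signs then shows that the variance ${\rm Var}_0W$ under $E_0$ satisfies $[{\rm Var}_0W]_{\rm av}\to0$.

By (2), $E_0W\ge e^{-5/2}$. The Cauchy-Schwarz inequality applied to (8) gives
$$Z^0L(u)=(E_0W)\,e^{u^2b^2a_0/2}+O\big(K^2+\sqrt{{\rm Var}_0W}\big).$$
Therefore $E_Ps_0^2=E_P\,m_2(b^2a_0/2)+o(1)$.

By translation invariance $E_Pa_0=E_Ps_0^2$. Put $\Delta=p(b)-E_Ps_0^2$. Then (14) gives $\Delta\ge-o(1)$. Contraction and (14) give
$$\Delta\le\tfrac58E_P\,(p(b)-a_0)_++o(1)=\tfrac58\Delta+o(1).$$
Hence $\Delta\to0$. ∎

## IV. FINAL REMARKS

The scaling of the critical temperature by $\sqrt{2d}$ used in Ref. [3] holds as a rigorous upper bound for every spin. In high dimension the constant in this bound follows the predicted dependence on $S$ closely. Above the bound, the limiting susceptibility is exactly the mean-field one.

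For $S\ge1$ we have not reached $\tau_{\rm MF}$ itself. The mean-field instability is at $b^2m_2^2=1$, whereas our condition is $b^2m_4<1$. The difference enters at (5), where conditioning on $\omega$ gives two replicas the same spin lengths. We expect $\tau_{\rm MF}$ to be the true limit, but a proof would have to control rare regions in which the lengths of two independent replicas are unusually similar.

We have not estimated $d_0(\eta)$, so in $d=2$ and $3$ only Theorem 1 applies. All our bounds on $T_c$ are upper bounds, and they do not show that a spin glass phase exists in any finite dimension.
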